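\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\lc}{\mathrm{lc}}
\newcommand{\lcs}{\mathrm{lcs}}
\newcommand{\lcu}{\mathrm{lcu}}
\newcommand{\sync}{\mathrm{sync}}
\newcommand{\eps}{\varepsilon}
\newcommand{\word}[1]{\mathtt{#1}}
\DeclareMathOperator{\dad}{dad}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Expansive Dynamical Systems: amenability and simplicity]{Expansive Dynamical Systems: amenability of their groupoids and simplicity of their $C^*$-algebras}
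\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the homoclinic groupoid of every expansive homeomorphism is amenable, which answers a question of Deeley and Stocker. Its dynamic asymptotic dimension is at most twice the dimension of the space, and this bound is optimal. For a mixing synchronizing system, the synchronizing ideal is Morita equivalent to an essential ideal in the tensor product of the stable and unstable algebras. Each of the synchronizing ideal, the stable algebra and the unstable algebra is simple exactly when the system is finitely presented. Finally, all expansive actions of a countable group have amenable homoclinic groupoid if and only if every finitely generated subgroup has subexponential growth.
\end{abstract}

\maketitle

\section*{Introduction}

The asymptotic behavior of a dynamical system can be recorded in an \'etale groupoid and then studied through the $C^*$-algebra of that groupoid. The method works best when the groupoid is amenable. The algebra is then nuclear and satisfies the UCT, and for an equivalence relation its ideals can be read off from the dynamics.

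The model case is that of Smale spaces, whose algebras are due to Ruelle \cite{Ruelle} and Putnam \cite{Putnam}. Putnam and Spielberg \cite{PS} proved that the groupoids are amenable, and Deeley and Strung \cite{DStr} proved that they have finite dynamic asymptotic dimension. Thomsen \cite{Thomsen} extended the construction to an arbitrary expansive system $(X,\varphi)$, and indeed to expansive group actions. This gives the homoclinic groupoid $G^\lc(X,\varphi)$ and its algebra $A(X,\varphi)$. For shift spaces the algebra is AF.

Deeley and Stocker \cite{DS} introduced synchronizing systems, which are the irreducible expansive systems having a point with local product structure. Such points determine a subgroupoid $G^\lc_\sync(X,\varphi)$ and an ideal $\I_\sync(X,\varphi)$ of $A(X,\varphi)$. A finite set $P$ of synchronizing periodic points gives stable and unstable groupoids $G^\lcs(X,\varphi,P)$ and $G^\lcu(X,\varphi,P)$, with algebras $S(X,\varphi,P)$ and $U(X,\varphi,P)$. The main theorem of \cite{DS} concerns mixing finitely presented systems. It says that these three groupoids are amenable, that the three algebras are simple, and that $\I_\sync$ is Morita equivalent to $S\otimes U$.

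The proof in \cite{DS} passes through covers by Smale spaces, a method taken further in \cite{DS3}. It reaches $G^\lc(X,\varphi)$ itself when only finitely many points fail to be synchronizing. Amenability of $G^\lc(X,\varphi)$ in general, even for finitely presented systems, is posed as an open problem in \cite{DS}.

Our first result solves this problem. It needs no recurrence or product structure. We write $\dad$ for dynamic asymptotic dimension, and recall that $\dim X<\infty$ by a theorem of Ma\~n\'e \cite{Mane}.

\begin{main}\label{A}
Let $(X,\varphi)$ be an expansive dynamical system and $P$ any set of periodic points. Then
\begin{gather*}
\dad G^\lc(X,\varphi)\le 2\dim X,\\
\dad G^\lcs(X,\varphi,P)\le \dim X,\qquad \dad G^\lcu(X,\varphi,P)\le \dim X,
\end{gather*}
and all three bounds are attained in every dimension. These groupoids and $G^\lc_\sync(X,\varphi)$ are amenable, their $C^*$-algebras have finite nuclear dimension and satisfy the UCT, and there is an exact sequence
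\[0\longrightarrow \I_\sync(X,\varphi)\longrightarrow A(X,\varphi)\longrightarrow C^*_r\big(G^\lc(X,\varphi)|_{X\setminus X_\sync}\big)\longrightarrow 0.\]
\end{main}

The other conclusions of the theorem of Deeley and Stocker behave differently. Simplicity turns out to characterize their hypothesis.

\begin{main}\label{B}
Let $(X,\varphi)$ be a synchronizing system and $P$ a non-empty finite set of synchronizing periodic points. Assume that $(X,\varphi)$ is mixing or that $\varphi(P)=P$.
\begin{enumerate}[(i)]
\item $\I_\sync(X,\varphi)$ is Morita equivalent to an ideal of $S(X,\varphi,P)\otimes U(X,\varphi,P)$. In the mixing case this ideal is essential.
\item If $(X,\varphi)$ is not finitely presented, then each of $\I_\sync(X,\varphi)$, $S(X,\varphi,P)$ and $U(X,\varphi,P)$ has a strictly increasing chain of ideals indexed by $\Z$.
\item Any one of these three algebras is simple if and only if $(X,\varphi)$ is mixing and finitely presented.
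\end{enumerate}
\end{main}

The ``if'' direction of (iii) is due to Deeley and Stocker. The passage to an ideal in (i) cannot be avoided. We give two mixing non-sofic synchronizing shifts with the same $S$ and $U$, such that $\I_\sync$ is Morita equivalent to $S\otimes U$ for one and not for the other.

Theorem \ref{A} raises the question of whether amenability holds throughout Thomsen's setting of group actions. We determine exactly the groups for which it does.

\begin{main}\label{C}
For a countable group $\Gamma$ the following are equivalent.
\begin{enumerate}[(i)]
\item Every expansive action of $\Gamma$ on a compact metric space has amenable homoclinic groupoid.
\item Every finitely generated subgroup of $\Gamma$ has subexponential growth.
\end{enumerate}
\end{main}

Thus the homoclinic algebra of an expansive $\Z^n$-action is always nuclear, whereas some solvable groups have expansive actions with non-nuclear homoclinic algebra.

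Section \ref{sec:prelim} contains the definitions and the results that we quote. Theorems \ref{A}, \ref{B} and \ref{C} are proved in Sections \ref{sec:dad}, \ref{sec:sync} and \ref{sec:groups} respectively. Each section begins by naming the earlier ideas that it uses.

\section{Preliminaries}\label{sec:prelim}

\subsection{Expansive dynamical systems}
Let $\varphi$ be a homeomorphism of a compact metric space $(X,d)$. Define two further metrics by
\[d^s(x,y)=\sup_{n\ge0}d(\varphi^nx,\varphi^ny),\qquad d^u(x,y)=\sup_{n\ge0}d(\varphi^{-n}x,\varphi^{-n}y).\]
Their closed balls are the local stable and unstable sets $X^s(x,\eps)$ and $X^u(x,\eps)$. The system is \emph{expansive} if for some $\eta>0$
\begin{equation}\label{exp}
d^s(x,y)\le\eta\ \text{ and }\ d^u(x,y)\le\eta\quad\Longrightarrow\quad x=y.
\end{equation}
We use Fried's adapted metric \cite[Lemma 2]{Fried}, see \cite[Section 2.2]{DS}. Thus, after decreasing $\eta$, there is $0<\lambda<1$ such that
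\begin{equation}\label{adapt}
d^s(x,y)\le\eta\quad\Longrightarrow\quad d^s(x,y)=d(x,y)\ \text{ and }\ d^s(\varphi x,\varphi y)\le\lambda d^s(x,y),
\end{equation}
and the same holds for $d^u$ and $\varphi^{-1}$.

The stable and unstable classes of $x$ are denoted $X^s(x)$ and $X^u(x)$, and are topologized by $d^s$ and $d^u$ respectively. By \eqref{adapt}, $d^u=d$ on $X^u(x,\eta/2)$, so this set is compact in $X^u(x)$. If $\varphi^rp=p$, then $X^u(p)$ is the union of the compact sets $\varphi^{rn}X^u(p,\eta/2)$, each of which lies in the interior of the next. Our topology is therefore the inductive limit topology of \cite{Thomsen,DS}.

For a set $P$ of periodic points, necessarily countable, put $X^u(P)=\bigsqcup_{p\in P}X^u(p)$. The countable sum theorem gives $\dim X^u(P)\le\dim X$. The same remarks apply to $X^s(P)$.

\subsection{Synchronizing and finitely presented systems}
For $0<\eps\le\eta/2$, let $D_\eps$ be the set of pairs $(x,y)$ for which $X^s(x,\eps)\cap X^u(y,\eps)$ is non-empty. The intersection is then a single point $[x,y]$. The set $D_\eps$ is closed, the bracket is continuous, and $[x,x]=x$.

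A point $x$ is \emph{synchronizing} if $(x,x)$ is interior to $D_\eps$. This does not depend on $\eps$, and the set $X_\sync$ of such points is open and $\varphi$-invariant \cite[Section 3]{DS}. The system is \emph{irreducible} if for all non-empty open $V,V'$ we have $\varphi^n(V)\cap V'\ne\emptyset$ for some $n>0$, and \emph{mixing} if this holds for all large $n$. It is \emph{synchronizing} if it is irreducible and $X_\sync\neq\emptyset$.

An expansive system is \emph{finitely presented} if it is a factor of a shift of finite type. A set $R$ is an \emph{$\eps$-rectangle} if $R\times R\subseteq D_\eps$.

\begin{theorem}[Fried \cite{Fried}, see {\cite[Section 3.4]{DS}}]\label{fried}
An expansive system that is a finite union of $\eps$-rectangles for every small $\eps>0$ is finitely presented.
\end{theorem}

\subsection{Groupoids}
A \emph{local conjugacy} is a homeomorphism $\gamma$ between open subsets of $X$ such that $d(\varphi^nz,\varphi^n\gamma(z))\to0$ uniformly in $z$ as $|n|\to\infty$. A \emph{stable local conjugacy} is a homeomorphism between $d^u$-open sets for which this holds as $n\to+\infty$. Unstable local conjugacies are the stable ones for $\varphi^{-1}$. We obtain equivalence relations $G^\lc(X,\varphi)$ on $X$, $G^\lcs(X,\varphi,P)$ on $X^u(P)$, and $G^\lcu(X,\varphi,P)$ on $X^s(P)$.

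The germ of $\gamma$ at $z$ is determined by $(z,\gamma(z))$. With the graphs of the maps $\gamma$ as a base, the three relations are locally compact Hausdorff \'etale groupoids \cite[Lemma 1.4, Theorem 1.7]{Thomsen}. They are second countable: by \eqref{exp}, $\gamma$ is determined by its domain, a time beyond which it moves orbits by at most $\eta/2$, and a sufficiently small set containing its range. Their reduced $C^*$-algebras are $A(X,\varphi)$, $S(X,\varphi,P)$ and $U(X,\varphi,P)$. The set $X_\sync$ is $G^\lc$-invariant \cite[Proposition 4.6]{DS}. The restriction to it is $G^\lc_\sync(X,\varphi)$, with algebra $\I_\sync(X,\varphi)$.

\begin{definition}[{\cite[Definition 5.1]{GWY}}]
An \'etale groupoid $G$ has $\dad G\le m$ if, for every open relatively compact $K\subseteq G$, there are open sets $U_0,\dots,U_m$ covering $s(K)\cup r(K)$ such that each set $\{g\in K\mid s(g),r(g)\in U_i\}$ generates a relatively compact subgroupoid.
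\end{definition}

We use the following facts about a second countable, locally compact Hausdorff, \'etale equivalence relation $G$.
\begin{enumerate}
\item[(G1)] The nuclear dimension of $C^*_r(G)$ is at most $(\dad G+1)(\dim G^{(0)}+1)-1$ \cite[Theorem 8.6]{GWY}.
\item[(G2)] $G$ is amenable if and only if $C^*_r(G)$ is nuclear, and amenability passes to open subgroupoids \cite{AR,Sims}. It implies the UCT \cite{Tu}.
\item[(G3)] If $G$ is amenable, then $O\mapsto C^*_r(G|_O)$ is an order isomorphism from open invariant sets to ideals. The corresponding quotient is the algebra of the restriction to the complement of $O$ \cite[Section 4.3]{Sims}.
\item[(G4)] Suppose that there are probability measures $\mu_n^x$ on the class of $x$, with $(x,z)\mapsto\mu_n^x(z)$ Borel, such that $\|\mu_n^x-\mu_n^y\|_1\to0$ for all $(x,y)\in G$. Then $G$ is amenable \cite{Renault}.
\end{enumerate}

\section{Dynamic Asymptotic Dimension}\label{sec:dad}

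As in the work of Deeley and Strung on Smale spaces \cite{DStr}, we pull back a fixed cover by a high power of $\varphi$. They control the resulting subgroupoids with the bracket map, which is not available here. We replace it with two lemmas. The first is close in spirit to the arguments of Ma\~n\'e \cite{Mane}.

\subsection{Chains in Expansive Systems}

\begin{lemma}\label{chain}
Suppose that $x_0,\dots,x_L\in X$ satisfy $d^s(x_j,x_{j+1})\le\eta/2$ and $d(x_0,x_j)\le\eta/2$ for all $j$. Then $d^s(x_0,x_L)\le\eta/2$. The same holds for $d^u$.
\end{lemma}
\begin{proof}
If $d^s(x_0,x_j)\le\eta/2$, then $d^s(x_0,x_{j+1})\le\eta$. So \eqref{adapt} gives $d^s(x_0,x_{j+1})=d(x_0,x_{j+1})\le\eta/2$, and we conclude by induction.
\end{proof}

\begin{lemma}\label{count}
Let $N\ge0$ and let $C\subseteq X^u(P)$ be compact. There is $M\ge1$ such that, for every $x\in X$, each of the following sets has at most $M$ elements:
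\begin{enumerate}[(i)]
\item $\{y\in X\mid d^s(\varphi^Nx,\varphi^Ny)\le\eta/2,\ d^u(\varphi^{-N}x,\varphi^{-N}y)\le\eta/2\}$,
\item $\{y\in C\mid d^s(\varphi^Nx,\varphi^Ny)\le\eta/2\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Cover $X$ by finitely many sets whose images under $\varphi^n$, $|n|\le N$, have diameter at most $\eta$. By \eqref{exp}, each contains at most one point of the set in (i). For (ii), use a finite cover of $C$ by sets whose images under $\varphi^N$ have $d^u$-diameter at most $\eta$.
\end{proof}

\subsection{The Upper Bounds}

\begin{theorem}\label{upper}
We have $\dad G^\lc(X,\varphi)\le 2\dim X$. Both $G^\lcs(X,\varphi,P)$ and $G^\lcu(X,\varphi,P)$ have dynamic asymptotic dimension at most $\dim X$.
\end{theorem}
\begin{proof}
Give $X\times X$ the maximum metric and let $m=2\dim X\ge\dim(X\times X)$. By Ostrand's description of covering dimension \cite{Ostrand}, $X\times X$ is covered by finite families $\mathcal V_0,\dots,\mathcal V_m$ of open sets of diameter at most $\eta/2$, where the members of each family have pairwise disjoint closures. Choose $0<\delta\le\eta/2$ smaller than the distance between any two members of the same family.

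Let $K\subseteq G^\lc(X,\varphi)$ be open and relatively compact. We may assume that $K=K^{-1}$. Finitely many graphs of local conjugacies cover $K$, so there is $N$ such that
\[d^s(\varphi^Nx,\varphi^Ny)\le\delta,\qquad d^u(\varphi^{-N}x,\varphi^{-N}y)\le\delta\qquad\text{for all }(x,y)\in K.\]
The open sets $U_i=\{x\mid(\varphi^Nx,\varphi^{-N}x)\in\bigcup\mathcal V_i\}$ cover $X$.

Suppose that $x_0,\dots,x_L\in U_i$ and $(x_j,x_{j+1})\in K$ for all $j$. By the choice of $\delta$, the points $(\varphi^Nx_j,\varphi^{-N}x_j)$ all lie in one member of $\mathcal V_i$. Apply Lemma \ref{chain} to the sequences $\varphi^Nx_j$ and $\varphi^{-N}x_j$. It shows that $x_L$ belongs to the set in Lemma \ref{count}(i) with $x=x_0$. Hence every orbit of the subgroupoid generated by $K\cap(U_i\times U_i)$ has at most $M$ points. This subgroupoid is therefore contained in $K\cup K^2\cup\dots\cup K^{M+1}$, which is relatively compact.

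For $G^\lcs(X,\varphi,P)$, take instead $\dim X+1$ such families covering $X$, and a corresponding $\delta$. Given $K$, choose $N$ with $d^s(\varphi^Nx,\varphi^Ny)\le\delta$ on $K$, and put $U_i=X^u(P)\cap\varphi^{-N}(\bigcup\mathcal V_i)$. Now argue as before, using Lemma \ref{count}(ii) with $C$ the closure of $s(K)\cup r(K)$. For $G^\lcu(X,\varphi,P)$, replace $\varphi$ by $\varphi^{-1}$.
\end{proof}

\subsection{An Example}

\begin{example}\label{sharp}
Let $m\ge1$, and let $\mathbb T_-$ and $\mathbb T_+$ be copies of $\R^m/\Z^m$ with the supremum metric. Give $\mathcal A=\mathbb T_-\sqcup\{*\}\sqcup\mathbb T_+$ the metric in which different pieces are at distance $1$. Let $X\subseteq\mathcal A^\Z$ consist of the sequences in which every pair $(x_n,x_{n+1})$ has one of the forms
\[(t_-,(2t)_-),\qquad(0_-,*),\qquad(*,0_+),\qquad((2t)_+,t_+),\]
and let $\varphi$ be the shift.

The clopen set $Y=\{x\mid x_0=*\}$ is homeomorphic to $\Z_2^m\times\Z_2^m$, where $\Z_2$ denotes the $2$-adic integers. The pair $(a,b)$ corresponds to $x_{n+1}=2^{-n}a$ and $x_{-n-1}=2^{-n}b$ modulo $1$, for $n\ge0$. The space $X$ is the union of the translates of $Y$ and two $m$-dimensional solenoids. So $\dim X=m$ by the countable sum theorem.

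To check expansiveness, suppose that $x$ and $y$ are within $1/5$ in every coordinate. Lift the differences $x_n-y_n$ to $[-1/5,1/5]^m$. The lifts are doubled at each step in $\mathbb T_-$, are halved at each step in $\mathbb T_+$, and vanish next to a $*$. Being bounded, they all vanish.

Translation of $Y$ by $v\in\Z^{2m}$ moves the $n$th coordinate by at most $2^{1-|n|}\|v\|_\infty$, so it is a local conjugacy. Suppose that $\dad G^\lc(X,\varphi)\le k$. Given $R$, let $K$ be the union of the graphs of the translations with $\|v\|_\infty\le R$, and intersect the resulting sets $U_0,\dots,U_k$ with the orbit $\Z^{2m}\subseteq Y$. The orbits of a relatively compact subgroupoid have bounded cardinality. So we have covered $\Z^{2m}$ by $k+1$ sets whose $R$-connected components are uniformly bounded. As $\Z^{2m}$ has asymptotic dimension $2m$, it follows that $k\ge2m$.

Let $P$ consist of the constant sequences $0_+$ and $0_-$. The set $\{x\mid x_n=0_+\text{ for }n\le0\}\cong\Z_2^m$ is compact and open in $X^u(P)$, and $\Z^m$ acts on it by stable local conjugacies. The same argument gives $\dad G^\lcs(X,\varphi,P)\ge m$. The unstable case is symmetric.
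\end{example}

\begin{proof}[Proof of Theorem \ref{A}]
The bounds and their sharpness are Theorem \ref{upper} and Example \ref{sharp}; sharpness in dimension zero is trivial. Since $\dim X<\infty$, the other statements follow from (G1), (G2) and (G3).
\end{proof}

Explicitly, the nuclear dimension of $A(X,\varphi)$ is at most $(2m+1)(m+1)-1$, where $m=\dim X$. We do not claim that this last bound is optimal.

\section{The $C^*$-Algebras of a Synchronizing System}\label{sec:sync}

Let $(X,\varphi)$ and $P$ be as in Theorem \ref{B}, and abbreviate the three algebras to $\I_\sync$, $S$ and $U$. The Morita equivalence below adapts those of Putnam \cite{Putnam} and of \cite[Theorem 5.9]{DS}. The latter assumes that the stable and unstable groupoids are minimal. The main new step is Proposition \ref{rect}, which shows that this assumption forces finite presentation.

\subsection{The Synchronizing Ideal}
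Since $X_\sync$ is open and $\varphi$-invariant, it contains $X^u(P)$ and $X^s(P)$.

\begin{lemma}\label{dense}
The sets $X^u(P)$ and $X^s(P)$ are dense in $X$.
\end{lemma}
\begin{proof}
Let $p\in P$, $y\in X$ and $0<\eps\le\eta/2$. Take a neighborhood $V$ of $p$ with $V\times V\subseteq D_\eps$. Under either hypothesis of Theorem \ref{B}, there are $w\in V$ and $n>0$ with $d(\varphi^nw,y)<\eps$ and $\varphi^np\in P$. Then $\varphi^n[w,p]\in X^u(P)$ is within $2\eps$ of $y$. The stable case is symmetric.
\end{proof}

Put $\Pi=X^u(P)\times X^s(P)$ and $Z=X_\sync\sqcup\Pi$. Write $z=(z^+,z^-)$ for $z\in\Pi$, and set $z^+=z^-=z$ for $z\in X_\sync$. Call a homeomorphism $\gamma$ between open subsets of $Z$ \emph{admissible} if, for both choices of sign,
\[d\big(\varphi^{\pm n}(z^\pm),\varphi^{\pm n}(\gamma(z)^\pm)\big)\to0\quad\text{uniformly in $z$ as }n\to+\infty.\]
Admissible maps are closed under restriction, composition and inversion. Let $L$ be their groupoid of germs. Let $\Omega$ be the set of points of $\Pi$ whose $L$-orbit meets $X_\sync$.

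\begin{prop}\label{morita}
The set $\Omega$ is open, is invariant under $G^\lcs\times G^\lcu$, and projects onto both factors of $\Pi$. The corresponding ideal of $S\otimes U$ is Morita equivalent to $\I_\sync$. If $(X,\varphi)$ is mixing, then $\Omega$ is dense in $\Pi$.
\end{prop}
\begin{proof}
By definition $L|_{X_\sync}=G^\lc_\sync$. We claim that $L|_\Pi=G^\lcs\times G^\lcu$. The product of a stable and an unstable local conjugacy is admissible. Conversely, let $\gamma$ be admissible with domain and range in $\Pi$. Choose $N$ with $d^s(\varphi^Nx,\varphi^N\gamma(x,y)^+)\le\eta/2$ for all $(x,y)$. Restrict $\gamma$ to a product neighborhood of a given point on which $\varphi^N\gamma(x,y)^+$ varies by at most $\eta$ in $d^u$. By \eqref{exp}, $\gamma(x,y)^+$ does not depend on $y$ there. Likewise $\gamma(x,y)^-$ locally does not depend on $x$. So $\gamma$ is locally a product, and its factors are a stable and an unstable local conjugacy. This proves the claim. It follows that $L$ is an \'etale equivalence relation, and that $\Omega$ is open and invariant.

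Next let $z\in X_\sync$ and $\eps=\eta/2$. Take an open set $V\ni z$ of diameter less than $\eps$ with $V\times V\subseteq D_\eps$. By Lemma \ref{dense}, there are $x'\in V\cap X^u(P)$ and $y'\in V\cap X^s(P)$ so close to $z$ that $[z,x']$ and $[y',z]$ lie in $V$. By \eqref{adapt}, the set
\[W=\big(V\cap X^u(x',\eps)\big)\times\big(V\cap X^s(y',\eps)\big)\]
is open in $\Pi$. Consider the continuous maps
\[h\colon V\to\Pi,\quad h(w)=([w,x'],[y',w]),\qquad b\colon W\to X,\quad b(x,y)=[x,y].\]
Uniqueness of brackets gives $b\circ h=\mathrm{id}$ on $h^{-1}(W)$ and $h\circ b=\mathrm{id}$ on $b^{-1}(V)$. So $h$ is a homeomorphism between these two open sets, the first of which contains $z$. It is admissible by \eqref{adapt}.

Hence the orbit of each point of $X_\sync$ meets $\Omega$. Therefore $\I_\sync$ and $C^*_r(L|_\Omega)$ are complementary full corners of $C^*_r(L|_{X_\sync\sqcup\Omega})$, and so are Morita equivalent. If $z\in X^u(P)$, we may take $x'=z$, and then $h(z)^+=z$. Thus $\Omega$ projects onto $X^u(P)$, and symmetrically onto $X^s(P)$.

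Finally, assume mixing and let $p\in P$. Taking $z=x'=y'=p$ shows that $(p,p)\in\Omega$. By \cite[Lemma 4.13]{DS}, the $G^\lcs$-orbit of $p$ is $X^s(p)\cap X^u(P)$. This orbit is dense in $X^u(P)$. Indeed, given $x\in X^u(P)$, Lemma \ref{dense} for $\{p\}$ gives points $w_n\in X^s(p)$ tending to $x$ in $X$, and then $[w_n,x]\to x$ in $d^u$. The same holds for $G^\lcu$, so $(p,p)$ has dense orbit in $\Pi$.
\end{proof}

\subsection{Covers by Rectangles}
The next result holds in any expansive system.

\begin{prop}\label{rect}
Let $p$ be a periodic point. Suppose that some compact subset of $X^u(p)$ meets every orbit of $G^\lcs(X,\varphi,\{p\})$. Then $X^u(p)$ is a finite union of $\eps$-rectangles for every $0<\eps\le\eta/2$.
\end{prop}
\begin{proof}
Let $\psi=\varphi^r$ fix $p$. For large $m$, the interior of $C=\psi^mX^u(p,\eta/2)$ meets every orbit. So $\psi(C)$ is covered by the domains of finitely many stable local conjugacies $\gamma_i$ with range in $C$. Conjugating them by a high power of $\psi$, and increasing $m$ accordingly, we may assume that $d^s(z,\gamma_i(z))\le(1-\lambda)\eps/4$ for all $i$ and $z$. Put $f_i=\gamma_i\circ\psi$. By \eqref{adapt} and induction, any sequence with $z_{j+1}=f_{i_j}(z_j)$ satisfies
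\begin{equation}\label{track}
d^s(\psi^{l-j}z_j,z_l)\le\eps/4\qquad(j\le l).
\end{equation}

Cover $C$ by compact sets $C_i$ contained in the domains of the $f_i$. By compactness there is $\rho>0$ such that, whenever $x\in C_i$ and $d^u(f_ix,y)\le\rho$, the point $f_i^{-1}y$ is defined and
\begin{equation}\label{step}
d^u(\psi x,\psi f_i^{-1}y)\le\eps/2.
\end{equation}
Choose $k$ with $\lambda^k\eps\le\rho$. Then choose $0<\rho_0\le\dots\le\rho_k=\rho$ such that, for $l<k$ and $x\in C_i$, the inequality $d^u(f_ix,y)\le\rho_l$ implies $d^u(x,f_i^{-1}y)\le\rho_{l+1}$.

\emph{Claim.} Let $n\ge1$, and let $x_j\in C_{i_j}$ and $x_{j+1}=f_{i_j}(x_j)$ for $0\le j<n$. Suppose that $d^u(x_n,y_n)\le\rho_0$. Then for all $0\le j<n$ the point $y_j=f_{i_j}^{-1}(y_{j+1})$ is defined, and
\[d^u(\psi^{n-j}x_j,\psi^{n-j}y_j)\le\eps,\qquad d^u(x_j,y_j)\le\rho.\]

We use downward induction on $j$. Suppose that $d^u(x_l,y_l)\le\rho$ for $j<l\le n$. Then $y_j$ is defined, and \eqref{step} gives $d^u(\psi x_l,\psi y_l)\le\eps/2$ for $j\le l<n$. In particular $d(\varphi^tx_j,\varphi^ty_j)\le\eps/2$ for $t\le0$. If $0<t\le r(n-j)$, write $t=r(l-j)+s$ with $j\le l<n$ and $0<s\le r$. Applying \eqref{track} to both sequences gives
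\[d(\varphi^tx_j,\varphi^ty_j)\le\eps/4+d(\varphi^sx_l,\varphi^sy_l)+\eps/4\le\eps.\]
This is the first inequality. By \eqref{adapt} it implies $d^u(x_j,y_j)\le\lambda^{n-j}\eps$, which is at most $\rho$ if $n-j\ge k$. If $n-j<k$, then $d^u(x_j,y_j)\le\rho_{n-j}\le\rho$ by the choice of the $\rho_l$. The claim follows.

For each $x\in X^u(p)$, choose $n\ge1$ with $x_0=\psi^{-n}x\in C$. Continue $x_0$ to a sequence as in the claim, and put $\hat x=x_n\in C$. By \eqref{track}, $d^s(x,\hat x)\le\eps/4$.

Suppose that $x,z\in X^u(p)$ and $d^u(\hat x,\hat z)\le\rho_0$. Apply the claim to the sequence chosen for $x$, with $y_n=\hat z$. The point $y=\psi^ny_0$ satisfies $d^u(x,y)\le\eps$ and $d^s(y,z)\le d^s(y,\hat z)+d^s(\hat z,z)\le\eps/2$. Hence $(z,x)\in D_\eps$. A finite cover of $C$ by sets of $d^u$-diameter at most $\rho_0$ therefore pulls back, under $x\mapsto\hat x$, to a finite cover of $X^u(p)$ by $\eps$-rectangles.
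\end{proof}

\subsection{Simplicity}

\begin{proof}[Proof of Theorem \ref{B}]
All the groupoids involved are amenable by Theorem \ref{A}, so (G3) applies. In particular, dense open invariant sets give essential ideals, and (i) follows from Proposition \ref{morita}.

Since $\Omega$ projects onto $X^u(P)$, the map $O\mapsto\Omega\cap(O\times X^s(P))$ is injective on open invariant subsets of $X^u(P)$. So the ordered set of ideals of $S$ embeds in that of $\I_\sync$. Replacing $\varphi$ by $\varphi^{-1}$ exchanges $S$ and $U$. It is therefore enough to prove (ii), and the ``only if'' part of (iii), for $S$.

Let $\psi=\varphi^r$ fix each point of $P$, and let $p\in P$. For $n\in\Z$, let $O_n\subseteq X^u(P)$ be the $G^\lcs$-saturation of $\psi^n\{x\mid d^u(p,x)<\eta/2\}$. These sets are open and invariant, their union contains $X^u(p)$, and $O_n\subseteq O_{n+1}=\psi(O_n)$. Suppose that one of the inclusions is an equality. Then all of them are, so $X^u(p)\subseteq O_0$ and Proposition \ref{rect} applies.

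The set $\bigcup_{0\le j<r}\varphi^jX^u(p)$ is dense in $X$, by Lemma \ref{dense} for the orbit of $p$. Given $\eps$, the maps $\varphi^j$, $0\le j<r$, send $\eps'$-rectangles to $\eps$-rectangles once $\eps'$ is small enough. Also, the closure of an $\eps$-rectangle is an $\eps$-rectangle. Hence $X$ is a finite union of $\eps$-rectangles, and it is finitely presented by Theorem \ref{fried}. This proves (ii).

Suppose that $S$ is simple. By (ii) the system is finitely presented, and it remains to prove mixing when $\varphi(P)=P$. Let $V,V'\subseteq X$ be non-empty and open, and pick $y\in V'\cap X^u(P)$. The backward orbit of $y$ is relatively compact in $X^u(P)$, and the non-empty open set $V\cap X^u(P)$ meets every $G^\lcs$-orbit. So the backward orbit is covered by the domains of finitely many stable local conjugacies with range in $V$. Let $x_n\in V$ be the image of $\varphi^{-n}y$ under one of them. Uniform convergence gives $d(\varphi^nx_n,y)\to0$. Thus $\varphi^n(V)$ meets $V'$ for all large $n$.

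The ``if'' part of (iii) is contained in \cite[Theorem 6.10]{DS}.
\end{proof}

\subsection{Examples}
The following graph is a variant of the one in \cite[Example 3.12]{DS}. Its vertices are $0,1,2,\dots$, and there is an edge from $h$ to $h'$ whenever $|h-h'|\le1$. A bi-infinite path is a sequence of heights $(h_n)_{n\in\Z}$. Label the loop at $0$ by $\word a$, the upward edges by $\word b$, the downward edges by $\word c$, and the other loops by $\word d$. Let $X_1$ be the closure of the set of labels of bi-infinite paths. Define $X_2$ in the same way, except that the edges $2^j\to2^j+1$ are labelled $\word b'$.

Both shifts are mixing, because the graph is strongly connected and has a loop. An edge is determined by its label and either of its endpoints. Hence a point containing a word that labels only one path is synchronizing, and is the label of a unique bi-infinite path. The word $\word a$ has this property. Let $p$ be the constant sequence $\word a$ and let $P=\{p\}$. Then $X_i^u(p)$ is the space of paths with $h_n=0$ for $n\ll0$.

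On a small enough cylinder, a stable local conjugacy replaces one past by another and keeps the future labels. The two pasts must then admit the same futures. Distinct vertices admit distinct futures, since $\word c^h\word a$ can be read only from $h$. So $G^\lcs$ is eventual equality of heights, and symmetrically for $G^\lcu$. In particular, the algebras $S$ and $U$ are the same for the two shifts.

For $x\in X_i^u(p)$, the sequence $n-h_n$ is non-decreasing. Let $t(x)\in\Z\cup\{\infty\}$ be its limit. If $t(x)=\infty$, then any past can be continued by descending to $0$, waiting, and climbing until it meets $x$. So $x$ has dense orbit. If $t(x)$ is finite, then the orbit of $x$ is $\{t=t(x)\}$. Its closure contains $\{t=t(x)-1\}$, as one sees by inserting a loop at a late time. The sets $F_k=\{t\le k\}$, $k\in\Z$, are closed and invariant and have empty intersection. We have just shown that each of them meets every orbit closure.

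A minimal non-empty closed invariant subset of $\Pi$ would thus meet, and hence lie in, every $F_k\times X_i^s(p)$. This is impossible, so \emph{$S\otimes U$ has no maximal ideal}. Also $S$ is not simple, so neither shift is sofic.

\begin{example}
For $X_1$, the algebra $\I_\sync$ is not Morita equivalent to $S\otimes U$. Consider the synchronizing point $z=\cdots\word{cc}.\word{abb}\cdots$. Near $z$, a local conjugacy replaces $w=\word c^N\word a\word b^N$, for some $N$, by a word $w'$ of the same length that is allowed in exactly the same contexts; see \cite[Section 3]{DS2}.

Since $\word{ab}^Nw\word c^N\word a$ is allowed, $w'$ labels a path from $N$ to $N$. If $w'$ contained no $\word a$, this path could be raised by one, and $\word{ab}^{N+1}w'\word c^{N+1}\word a$ would be allowed. But $w$ is not allowed in that context. So $w'$ contains $\word a$, which forces $w'=w$. Thus $\{z\}$ is a closed orbit. By (G3), $\I_\sync$ has a one-dimensional quotient, and hence a maximal ideal.
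\end{example}

\begin{example}
For $X_2$ we show that $\Omega=\Pi$, so that $\I_\sync$ is Morita equivalent to $S\otimes U$. Let $(x,y)\in\Pi$. If $x$ or $y$ has dense orbit, then $(x,y)\in\Omega$, because $\Omega$ is open and invariant and projects onto both factors.

Otherwise there are integers $t,t'$ such that $x$ has height $n-t$ for $n\gg0$ and $y$ has height $t'-n$ for $n\ll0$. Let $z$ be the path with heights $\max\{n-t,t'-n,0\}$. Its label contains a word $\word b'\word b^{2^j-1}\word b'$, which labels only one path. So for large $N$, the paths $w$ that agree with $z$ between times $-N$ and $N$ form an open set of synchronizing points. Send such a $w$ to the pair consisting of ``$x$ until time $N$, then $w$'' and ``$w$ until time $-N$, then $y$''. This map is admissible and takes $z$ to $(x,y)$.
\end{example}

\section{Expansive Group Actions}\label{sec:groups}

An action of a countable group $\Gamma$ on a compact metric space $X$ is \emph{expansive} if there is $\eps>0$ such that $d(gx,gy)\le3\eps$ for all $g$ implies $x=y$. Local conjugacies and the homoclinic groupoid $G^\lc(X,\Gamma)$ are defined as before, with $g\to\infty$ in $\Gamma$ in place of $|n|\to\infty$ \cite{Thomsen}.

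The positive half of Theorem \ref{C} uses the metrization lemma, as in the construction of adapted metrics \cite{Fried,Fathi}. It rests on square summability along homoclinic pairs. The exponent $2$ plays a similar part in the work of Matte Bon, Nekrashevych and Zheng on self-similar groups \cite{MNZ}. The negative half combines three known devices: iterated monodromy actions \cite{Nek}, the replacement product from the iterative construction of expanders by Reingold, Vadhan and Wigderson \cite{RVW}, and the tree of geodesic words used by Lyons \cite{Lyons}.

\subsection{Subexponential Growth}

\begin{proof}[Proof of Theorem \ref{C}, (ii)$\Rightarrow$(i)]
By compactness there is a finite symmetric set $\Phi\subseteq\Gamma$, containing the identity, such that $d(gx,gy)\le3\eps$ for all $g\in\Phi$ implies $d(x,y)\le\eps$. Put $V_0=X\times X$ and
\[V_n=\{(x,y)\mid d(gx,gy)\le\eps\text{ for all }g\in\Phi^{n-1}\}\qquad(n\ge1).\]
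These are symmetric neighborhoods of the diagonal, and $V_{n+1}\circ V_{n+1}\circ V_{n+1}\subseteq V_n$. The metrization lemma \cite[Chapter 6, Lemma 12]{Kelley} gives a pseudometric $\rho$ with $V_n\subseteq\{\rho<2^{-n}\}\subseteq V_{n-1}$ for $n\ge1$. In particular $\rho$ is continuous.

Let $(x,y)\in G^\lc(X,\Gamma)$. The set $E_0=\{g\mid d(gx,gy)>\eps\}$ is finite, and $\rho(gx,gy)<2^{-n-1}$ for $g\notin\Phi^nE_0$. Since $|\Phi^n|$ grows subexponentially,
\begin{equation}\label{l2}
\sum_{g\in\Gamma}\rho(gx,gy)^2<\infty.
\end{equation}

Choose a finite $\frac1{16}$-dense set $\{x_j\}$ for $\rho$. Let $v(x)$ be the Euclidean unit vector in the direction of $(\max\{0,\frac18-\rho(x,x_j)\})_j$. The map $v$ is Lipschitz for $\rho$. So the positive definite kernel $k(x,y)=\langle v(x),v(y)\rangle\in[0,1]$ satisfies $1-k\le C\rho^2$ for some constant $C$. Moreover, $k(x,y)\ne0$ implies $\rho(x,y)<1/4$, and hence $d(x,y)\le\eps$.

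Let $E_n$, $n\ge1$, be finite sets increasing to $\Gamma$, and put
\[k_n(x,y)=\prod_{g\notin E_n}k(gx,gy).\]
This is a Borel positive definite kernel, equal to $1$ on the diagonal. By \eqref{l2}, $k_n\to1$ pointwise on $G^\lc(X,\Gamma)$. As in Lemma \ref{count}, there is $M_n$ such that, for each $x$, at most $M_n$ points $y$ have $k_n(x,y)\ne0$.

On the $\ell^2$-space of each class, $k_n$ is therefore the matrix of a positive operator $K_n$ of norm at most $M_n$. Put $\mu_n^x=|K_n^{1/2}\delta_x|^2$, a probability measure on the class of $x$. The function $(x,z)\mapsto\mu_n^x(z)$ is Borel, because the square root is a uniform limit of polynomials on $[0,M_n]$. For $(x,y)\in G^\lc(X,\Gamma)$,
\[\|\mu_n^x-\mu_n^y\|_1\le2\|K_n^{1/2}(\delta_x-\delta_y)\|_2=2\sqrt{2-2k_n(x,y)}\longrightarrow0.\]
Now apply (G4).
\end{proof}

\subsection{A Spectral Estimate}
Let $\F$ be the free group on $\mathcal S=\{a_1,a_2,a_3,a_4,e\}$. For a set $Z$ with an action of $\F$, and $\xi\in\ell^2(Z)$, put
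\[\mathcal E(\xi)=\Big(\sum_{s\in\mathcal S}\|s\xi-\xi\|^2\Big)^{1/2},\qquad\kappa(Z)=\inf_{\|\xi\|=1}\mathcal E(\xi)^2.\]
Let $\Sigma$ be a set of $25$ symbols. Ten of them stand for the generators and their inverses, and fifteen stand for the identity. The operator $M=\frac1{25}\sum_{\sigma\in\Sigma}\sigma$ on $\ell^2(Z)$ is positive, and $\mathcal E(\xi)^2=25\langle(1-M)\xi,\xi\rangle$. Hence $\|M\|=1-\kappa(Z)/25$. Kesten's computation \cite{Kesten} gives $\kappa(\F)=4$.

We use the expanders of Margulis \cite{Margulis}. Let $a_1,\dots,a_4$ send $(x,y)\in(\Z/n)^2$ to $(x+y,y)$, $(x,x+y)$, $(x+1,y)$ and $(x,y+1)$ respectively. There is a constant $C_0$, independent of $n$, such that
\begin{equation}\label{poincare}
\|\xi-Q\xi\|^2\le C_0^2\sum_{i=1}^4\|a_i\xi-\xi\|^2
\end{equation}
for every function $\xi$ on $(\Z/n)^2$, where $Q$ is the projection onto the constants. Summing over coordinates extends this to functions with values in a Hilbert space.

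For each finite set $J$, identify $\Sigma^J$ with $(\Z/5^{|J|})^2$ in any way, and put $R_J=\Sigma^J\times\{0,1\}$. Given $\F$-sets $Z_u$, $u\in J$, let $\F$ act on $Z=R_J\times\prod_uZ_u$ by
\begin{equation}\label{action}
\begin{aligned}
a_i(r,0,z)&=(a_ir,0,z),&\qquad e(r,0,z)&=(r,1,z),\\
a_i(r,1,z)&=(r,1,z),& e(r,1,z)&=(r,0,(r_uz_u)_u).
\end{aligned}
\end{equation}

\begin{lemma}\label{gap}
With $c=1/(1250(1+C_0)^2)$, we have $\kappa(Z)\ge c\min\{1,\sum_{u\in J}\kappa(Z_u)\}$.
\end{lemma}
\begin{proof}
Write $\xi\in\ell^2(Z)$ as a pair $(\xi_0,\xi_1)$ of vectors in $\ell^2(\Sigma^J)\otimes\bigotimes_u\ell^2(Z_u)$, and let $\mathcal E=\mathcal E(\xi)$. Let $W$ be the unitary induced by $(r,z)\mapsto(r,(r_uz_u)_u)$. Then $e\xi=(W\xi_1,\xi_0)$. So $\|\xi_0-\xi_1\|\le\mathcal E$ and $\|W\xi_0-\xi_0\|\le2\mathcal E$. Put $\zeta=Q\xi_0$, where $Q$ acts on the first tensor factor. By \eqref{poincare}, $\|\xi_0-\zeta\|\le C_0\mathcal E$. Hence
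\[\|W\zeta-\zeta\|\le2(1+C_0)\mathcal E,\qquad\|\xi\|\le2\|\zeta\|+(1+2C_0)\mathcal E.\]
The coordinates of a uniformly chosen $r\in\Sigma^J$ are independent, so $QWQ=Q\otimes\bigotimes_uM$. The norm of this operator is $1-\beta$, where
\[\beta=1-\prod_u\Big(1-\frac{\kappa(Z_u)}{25}\Big)\ge1-\exp\Big(-\sum_u\frac{\kappa(Z_u)}{25}\Big)\ge\frac1{50}\min\Big\{1,\sum_u\kappa(Z_u)\Big\}.\]
Therefore $\|W\zeta-\zeta\|^2=2\|\zeta\|^2-2\langle QWQ\zeta,\zeta\rangle\ge2\beta\|\zeta\|^2$. Combining these inequalities gives $\sqrt\beta\,\|\xi\|\le5(1+C_0)\mathcal E$, as required.
\end{proof}

The constant $c$ does not depend on $J$. The loss of a factor $c$ can therefore be made up by taking many sets $Z_u$.

\subsection{Exponential Growth}
Suppose that $\Gamma$ has a finitely generated subgroup of exponential growth. Fix an ordered finite symmetric generating set of that subgroup, and represent each element by its lexicographically least geodesic word. Subwords of such words are again of this kind. If $L_n$ is the set of those of length $n$, then $|L_n|$ is submultiplicative. So $|L_n|\ge\omega^n$, where $\omega>1$ is the growth rate.

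Fix $k$ with $c\,\omega^k>1$ and put $T=\bigcup_{n\ge0}L_{kn}$, which we also regard as a subset of $\Gamma$. It is a tree rooted at the empty word $o$. A vertex $v\in L_{kn}$ has level $|v|=n$. Its children are the words $vu$ with $u$ in the set $J(v)=\{u\in L_k\mid vu\in L_{k(n+1)}\}$, which may be empty.

The next lemma is a form of the fact that the branching number of such a tree equals its growth rate, see \cite{Lyons}. The argument goes back to Furstenberg.

\begin{lemma}\label{tree}
Let $N\ge1$. Put $m_v=1$ for $|v|=N$, and $m_v=\min\{1,c\sum_{u\in J(v)}m_{vu}\}$ for $|v|<N$. Then $m_o=1$.
\end{lemma}
\begin{proof}
Unwinding the recursion gives $m_o=\sum_{w\in\Theta}c^{|w|}$ for a finite set $\Theta\subseteq T$ that contains a prefix of every vertex of level $N$. Suppose that $m_o<1$, so that $o\notin\Theta$. By removing prefixes repeatedly, we write each word of $T$ as a concatenation of words of $\Theta$ followed by a word of $T$ of level less than $N$. Hence
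\[\sum_{n\ge0}(c\,\omega^k)^n\le\sum_{v\in T}c^{|v|}\le\frac1{1-m_o}\sum_{|v|<N}c^{|v|}<\infty,\]
which contradicts the choice of $k$.
\end{proof}

Let $B$ be the graph with one vertex $*$ and a loop of length $1$ for each $s\in\mathcal S$. The formulas \eqref{action}, with $z$ omitted, define an action of $\F$ on $R_J$. Let $B_J$ be its Schreier graph, with edges of length $1$, and let $\pi\colon B_J\to B$ be the covering map.

For $u\in J$, define $\iota_u\colon B_J\to B$ as follows. The two $e$-edges joining $(r,0)$ and $(r,1)$ form a cycle of length $2$ based at $(r,0)$. Map this cycle at speed $1/2$ around the loop $r_u$ based at $*$, or to $*$ if $r_u$ stands for the identity. Map each $a_i$-edge to a point. Then $\iota_u$ is $\frac12$-Lipschitz. Define
\[Y=\Big\{y\in\prod_{v\in T}B_{J(v)}\ \Big|\ \pi(y_o)=*,\ \ \pi(y_{vu})=\iota_u(y_v)\text{ for all }v\in T,\ u\in J(v)\Big\}.\]

The group $\F$ acts on $Y$ by lifting paths. Given $y\in Y$ and a loop $\ell$ at $*$, let $\ell_o$ be the lift of $\ell$ starting at $y_o$. Inductively, let $\ell_{vu}$ be the lift of $\iota_u\circ\ell_v$ starting at $y_{vu}$. The endpoints of these paths form the image of $y$. Observe that
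\begin{equation}\label{length}
\operatorname{length}(\ell_v)\le2^{-|v|}\operatorname{length}(\ell).
\end{equation}
Restricting to levels at most $n$ presents $Y$ as an inverse limit of non-empty finite $\F$-sets, where each bonding map is onto and has fibers of constant size. So $Y$ is compact, $\F$ acts by homeomorphisms, and the uniform measures define an invariant probability measure $\mu$ on $Y$.

\begin{prop}\label{Ygap}
Regarding $Y$ as a discrete $\F$-set, we have $\kappa(Y)\ge c$.
\end{prop}
\begin{proof}
Fix $N\ge1$. We define coverings $q_v\colon E_v\to B$ for $|v|\le N$. For $|v|=N$, take the universal covering. For $|v|<N$, let
\[E_v=\Big\{(x,(z_u))\in B_{J(v)}\times\prod_{u\in J(v)}E_{vu}\ \Big|\ q_{vu}(z_u)=\iota_u(x)\text{ for all }u\Big\},\]
and let $q_v(x,(z_u))=\pi(x)$. Let $Z_v=q_v^{-1}(*)$, with the monodromy action of $\F$.

Over a vertex $(r,1)$ of $B_{J(v)}$, identify $q_{vu}^{-1}(\iota_u(r,1))$ with $Z_{vu}$ by transport along the first half of the loop $r_u$. Then $Z_v=R_{J(v)}\times\prod_uZ_{vu}$, and the action is exactly \eqref{action}. At level $N$ we have $\kappa(Z_v)=\kappa(\F)\ge c$. Lemma \ref{gap} and downward induction give $\kappa(Z_v)\ge c\,m_v$ at every level. So $\kappa(Z_o)\ge c$ by Lemma \ref{tree}.

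Now let $y\in Y$ and $t\ge1$, and take $N$ with $2^N>t$. Let $z\in Z_o$ have coordinates $y_v$ for $|v|<N$ and, for $|v|=N$, any point of the universal covering over $\pi(y_v)$. Suppose that a word $\ell$ of length at most $t$ fixes $y$. Then all the paths $\ell_v$ are closed. For $|v|=N$, the closed path $\pi\circ\ell_v$ has length less than $1$ by \eqref{length}. It is therefore null-homotopic in $B$, and its lift to the universal covering is closed. So $\ell$ fixes $z$. Counting words in $\Sigma^t$, we obtain
\[\langle M^t\delta_y,\delta_y\rangle\le\langle M^t\delta_z,\delta_z\rangle\le(1-c/25)^t.\]
This holds for all $t$. Hence the spectral measure of each $\delta_y$ for the positive operator $M$ on $\ell^2(Y)$ is supported in $[0,1-c/25]$. Thus $\|M\|\le1-c/25$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}, (i)$\Rightarrow$(ii)]
Suppose that (ii) fails, and let $T$ and $Y$ be as above. Let $\mathcal A$ be the disjoint union of a blank symbol and one copy of $B_J$ for each $J\subseteq L_k$ and each \emph{tag} $u\in L_k\cup\{o\}$. Give this compact space the path metric truncated at $1$.

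Embed $Y$ in $\mathcal A^\Gamma$ as follows. At $v\in T$ place $y_v\in B_{J(v)}$, tagged with the last block of $v$, or with $o$ if $v=o$. Place blanks outside $T$. Let $\Gamma$ act on $\mathcal A^\Gamma$ by left translation, and let $X$ be the closure of $\Gamma Y$. The sequences with tag $o$ at the identity form a clopen set that meets $\Gamma Y$ exactly in $Y$. So $Y$ is clopen in $X$.

The following two conditions are closed and translation invariant, so they hold for all $x\in X$ and $g\in\Gamma$.
\begin{itemize}
\item If $x_g$ has tag $o$, then $\pi(x_g)=*$.
\item If $x_g$ has tag $u\ne o$, then $x_{gu^{-1}}$ lies in a copy of some $B_J$ with $u\in J$, and $\pi(x_g)=\iota_u(x_{gu^{-1}})$.
\end{itemize}
Suppose that $x,x'\in X$ and $\Delta=\sup_gd(x_g,x'_g)\le1/4$. Then $x_g$ and $x'_g$ lie in the same component of $\mathcal A$ for each $g$. The map $\pi$ preserves distances that are at most $1/4$, and each $\iota_u$ is $\frac12$-Lipschitz. The two conditions therefore give $\Delta\le\Delta/2$. Thus $x=x'$, and the action on $X$ is expansive.

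By \eqref{length}, a generator of $\F$ moves the coordinate at $v\in T$ by at most $2^{-|v|}$, and it fixes the coordinates outside $T$. So $\F$ acts on $Y$ by local conjugacies of $(X,\Gamma)$. Its orbit relation $H$ is thus an open subgroupoid of $G^\lc(X,\Gamma)$.

Suppose that $G^\lc(X,\Gamma)$ is amenable. Then so is $H$. Hence, see \cite{AR}, there are $\xi_n\in C_c(H)$ such that, uniformly in $x\in Y$,
\[\sum_z|\xi_n(x,z)|^2\to1,\qquad\sum_{s\in\mathcal S}\sum_z|\xi_n(sx,z)-\xi_n(x,z)|^2\to0.\]
Since $\mu$ is invariant, $\int\sum_zf(x,z)\,d\mu(x)=\int\sum_xf(x,z)\,d\mu(z)$ for every Borel function $f\ge0$ on $H$. Apply Proposition \ref{Ygap} to each function $\xi_n(\cdot,z)$, integrate over $z$, and use this identity on both sides. We obtain
\[\int\sum_{s\in\mathcal S}\sum_z|\xi_n(sx,z)-\xi_n(x,z)|^2\,d\mu(x)\ \ge\ c\int\sum_z|\xi_n(x,z)|^2\,d\mu(x).\]
Letting $n\to\infty$ gives $0\ge c$, a contradiction.
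\end{proof}

\end{document}
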